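\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pZ}{\widehat{\Z}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\GL}{\operatorname{GL}}

\title[Profinite Rigidity of Solvable Baumslag--Solitar Groups]{An Elementary Proof of Profinite Rigidity for Solvable Baumslag--Solitar Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

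\begin{document}

\begin{abstract}
We give a short, self-contained proof of Wykowski's theorem that the finite quotients of $\BS(1,n)$ distinguish it from all other finitely generated residually finite groups. The deepest ingredient is the structure theorem for finitely generated modules over a principal ideal domain. The same argument proves the profinite rigidity of $\Z[r,r^{-1}] \rtimes_r \Z$ for every non-zero rational number $r$.
\end{abstract}
\maketitle

\section{Introduction}
How much does one need to know in order to recognise a group from its finite quotients? A finitely generated residually finite group $\Gamma$ is called \emph{profinitely rigid} (in the absolute sense) if every finitely generated residually finite group $\Delta$ with profinite completion $\hD \cong \hG$ is isomorphic to $\Gamma$. By \cite{DFPR}, the hypothesis $\hD \cong \hG$ says exactly that the two groups have the same finite quotients. Rigidity already fails for extensions of a finite cyclic group by $\Z$ \cite{Baumslag}, and infinitely many metabelian groups can share a completion \cite{Pickel}. Positive results, such as those for certain Kleinian groups \cite{BMRS} and for free metabelian groups \cite{FreeMetab}, tend to require substantial theory. The purpose of this article is to show that the following theorem of Wykowski \cite[Theorem A]{Wykowski} requires almost none.

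\begin{restatable}{theoremA}{thmBS}\label{Thm::BS}
For every $n \in \Z$, the group $\BS(1,n) = \langle a,t \mid tat^{-1} = a^n \rangle$ is profinitely rigid.
\end{restatable}

Earlier, Moldavanskii and Sibiryakova \cite{MS} had distinguished $\BS(1,n)$ by its finite quotients from the other residually finite one-relator groups; see also \cite{Wang}. The only proof of the absolute statement known to us is the original one. It rests on a theory of profinite rigidity for modules over Noetherian domains, developed in \cite{Wykowski} by means of localisation and adic completion. It also invokes two major outside results: the Quillen--Suslin theorem for Laurent polynomials \cite{Quillen,Suslin}, and the solution of Erd\H{o}s's support problem by Corrales-Rodrig\'a\~nez and Schoof \cite{CS}. We use none of this, and we do not revisit the results of \cite{Wykowski} on modules.

Our argument is most naturally phrased for a larger family of groups.

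\begin{definition}\label{Def::Gamma}
For $r \in \Q^\times$, let $\Lambda_r = \Z[r,r^{-1}] \subseteq \Q$ and let
\[
\Gamma_r = \Lambda_r \rtimes \langle t \rangle, \qquad t y t^{-1} = ry \quad (y \in \Lambda_r),
\]
where $\langle t \rangle$ is infinite cyclic and $\Lambda_r$ is regarded as an additive group.
\end{definition}

For a non-zero integer $n$, the group $\Gamma_n$ is $\BS(1,n)$. When neither $r$ nor $r^{-1}$ is an integer, $\Gamma_r$ is finitely generated but not finitely presented \cite{BaumslagStrebel}, and we have not found the following statement in the literature for such $r$.

\begin{restatable}{theoremA}{thmRational}\label{Thm::Rational}
For every $r \in \Q^\times$, the group $\Gamma_r$ is profinitely rigid.
\end{restatable}

We keep the outline of \cite{Wykowski}: write a group $\Delta$ with the given completion as $N \rtimes \Z$, view $N$ as a module over $\Z[x^{\pm 1}]$, show that $\Delta \cong \Gamma_q$ for some rational $q$, and determine $q$. Reduction modulo a large prime is also used there, to bound the degree of a polynomial generating the annihilator of $N$. The simplification comes from two observations.

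The first is that the annihilator need not be studied at all. As $N$ lies in a torsion-free procyclic subgroup of $\hD$, it embeds in $N \otimes \Q$, and it has cyclic image in every finite quotient of $\Delta$. Reducing a single affine representation modulo a prime then shows that $N \otimes \Q$ is a line. This is done in Section~\ref{Sec::Gen}, and it takes the place of the commutative algebra. The second observation, which takes the place of the number theory, is that abelian and dihedral quotients suffice to determine $q$ up to inversion. We prove it in Section~\ref{Sec::PI}.

\begin{restatable}{propositionA}{propInv}\label{Prop::Invariants}
Let $q,r \in \Q^\times$. If $\Gamma_q$ and $\Gamma_r$ have the same finite abelian quotients and the same finite dihedral quotients, then $q = r^{\pm 1}$, and hence $\Gamma_q \cong \Gamma_r$.
\end{restatable}

The idea behind Proposition~\ref{Prop::Invariants} comes from knot theory, where dihedral quotients are governed by the value of the Alexander polynomial at $-1$ (see \cite{Fox}). Boileau and Friedl \cite{BF} and Ueki \cite{Ueki} recover Alexander polynomials from profinite completions using the homology of all finite cyclic covers. For $r = u/v$, the corresponding polynomial $vx-u$ is linear, so its absolute values at $1$ and $-1$ are enough. Finite solvable quotients have also been used to tell Baumslag--Solitar groups apart in \cite{MS,MateiSuciu}.

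Theorems~\ref{Thm::BS} and~\ref{Thm::Rational} are deduced in Section~\ref{Sec::BS}.

\section{General Theory}\label{Sec::Gen}
We use two basic properties of profinite completions \cite[Section 3.2]{RZ}. A residually finite group $\Delta$ is a dense subgroup of $\hD$, and every homomorphism from $\Delta$ to a finite group extends continuously to $\hD$. In particular, groups with isomorphic completions have the same finite quotients.

\subsection{The groups $\Gamma_r$ and their completions}
Write $r = u/v$ with $u,v$ coprime integers. By B\'ezout's identity, $\Lambda_r = \Z[\frac{1}{uv}]$. Thus $\Lambda_r/m\Lambda_r = \Z/m$ whenever $m$ is coprime to $uv$. For an arbitrary integer $e \geq 1$ we have $e\Lambda_r = m\Lambda_r$, where $m$ is the largest divisor of $e$ coprime to $uv$. It follows that every finite quotient of the additive group $\Lambda_r$ is cyclic.

The group $\Gamma_r$ is generated by $t$ and $1 \in \Lambda_r$, and $t \mapsto t^{-1}$ gives an isomorphism $\Gamma_r \cong \Gamma_{1/r}$. It is abelian only when $r = 1$, in which case it is $\Z^2$.

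The next lemma is well known, at least for integral $r$; compare \cite{MS,CW}.

\begin{lemma}\label{Lem::Completion}
The group $\Gamma_r$ is residually finite, and $\hG_r \cong R \rtimes \pZ$, where $R = \prod_{p \nmid uv} \Z_p$. In particular, $R$ is torsion-free and procyclic.
\end{lemma}

\begin{proof}
Let $m,k \geq 1$ be integers with $m$ coprime to $uv$ and $r^k \equiv 1 \pmod m$. Then there is a natural epimorphism
\begin{equation}\label{Eq::Quotients}
\Gamma_r \twoheadrightarrow \Z/m \rtimes_r \Z/k
\end{equation}
with kernel $m\Lambda_r \rtimes \langle t^k \rangle$, and these kernels have trivial intersection. A normal subgroup of finite index $e$ contains $e\Lambda_r$ and $t^e$. It therefore contains one of the kernels: choose $m$ with $m\Lambda_r = e\Lambda_r$, and let $k$ be a common multiple of $e$ and the order of $r$ modulo $m$. Hence $\hG_r$ is the inverse limit of the groups in \eqref{Eq::Quotients}, which is $R \rtimes \pZ$.
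\end{proof}

\subsection{A recognition lemma}
We now characterise the family $\{\Gamma_q\}$ among extensions of torsion-free abelian groups by $\Z$. The proof uses two classical devices: Hall's passage from metabelian groups to finitely generated modules \cite{Hall}, and Mal'cev's reduction of a finitely generated linear group modulo a prime \cite{Malcev}.

\begin{lemma}\label{Lem::Recognition}
Let $\Delta = N \rtimes \langle s \rangle$ be a finitely generated group, with $\langle s \rangle$ infinite cyclic and $N$ non-trivial, torsion-free and abelian. Suppose that $N$ has cyclic image under every homomorphism from $\Delta$ to a finite group. Then $\Delta \cong \Gamma_q$ for some $q \in \Q^\times$.
\end{lemma}

\begin{proof}
Make $N$ a $\Z[x^{\pm 1}]$-module by setting $x \cdot y = sys^{-1}$. This module is finitely generated. Indeed, if $y_1s^{k_1}, \ldots, y_ls^{k_l}$ generate $\Delta$ and $N_0$ is the submodule generated by $y_1, \ldots, y_l \in N$, then the subgroup $N_0 \rtimes \langle s \rangle$ is all of $\Delta$, so $N_0 = N$. Consequently $V = N \otimes_\Z \Q$ is a finitely generated module over the principal ideal domain $\Q[x^{\pm 1}]$. As $N$ is torsion-free, it embeds in $V$.

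Suppose that $\dim_\Q V \geq 2$. Then $V$ has a quotient module $W$ of finite dimension $d \geq 2$. If $V$ is finite-dimensional, take $W = V$. Otherwise, the structure theorem shows that $\Q[x^{\pm 1}]$ is a direct summand of $V$, and we take $W = \Q[x^{\pm 1}]/((x-1)^2)$. The image of $N$ spans $W$, so it contains a basis, which we use to identify $W$ with $\Q^d$. Sending each element of $N$ to its image in $W$, and $s$ to the matrix of $x$, defines a homomorphism
\[
\Delta \longrightarrow \Q^d \rtimes \GL_d(\Q).
\]
Since $\Delta$ is finitely generated, the image lies in $\Z[\frac1m]^d \rtimes \GL_d(\Z[\frac1m])$ for some $m \geq 1$. Reducing modulo a prime $p \nmid m$ gives a homomorphism from $\Delta$ to the finite group $\F_p^d \rtimes \GL_d(\F_p)$. The image of $N$ lies in $\F_p^d$ and contains the standard basis, so it equals $\F_p^d$. This group is not cyclic, a contradiction.

We may thus identify $V$ with $\Q$, and then $x$ acts as multiplication by some $q \in \Q^\times$. The elements $y_1, \ldots, y_l \in \Q$ generate an infinite cyclic subgroup $c\Z$, so $N = c\Lambda_q$. Dividing by $c$ gives $\Delta \cong \Gamma_q$.
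\end{proof}

\section{Profinite Invariants}\label{Sec::PI}
Here we read off the integers $|u-v|$ and $|u+v|$ from the finite quotients of $\Gamma_{u/v}$. For $m \geq 1$, let $D_m = \Z/m \rtimes_{-1} \Z/2$ denote the dihedral group of order $2m$.

\begin{lemma}\label{Lem::TwoQuotients}
Let $r = u/v \in \Q^\times$ be in lowest terms, and let $m \geq 1$.
\begin{enumerate}
\item $\Gamma_r$ maps onto $(\Z/m)^2$ if and only if $m$ divides $u-v$.
\item $\Gamma_r$ maps onto $D_m$ if and only if $m$ divides $u+v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $u-v$ and $u+v$ are both coprime to $uv$. Item \textbf{(1)} follows from
\[
\Gamma_r^{\mathrm{ab}} \cong \Lambda_r/(r-1)\Lambda_r \times \Z \cong \Z/(u-v) \times \Z.
\]

For \textbf{(2)}, if $m$ divides $u+v$ then $r \equiv -1 \pmod m$, and \eqref{Eq::Quotients} with $k = 2$ is an epimorphism onto $D_m$. Conversely, let $\pi \colon \Gamma_r \to D_m$ be onto. The case $m = 1$ is trivial. The case $m = 2$ follows from (1), since $D_2 = (\Z/2)^2$ and $u+v \equiv u-v \pmod 2$. Let $m \geq 3$. The subgroup $\pi(\Lambda_r)$ is cyclic and normal, with cyclic quotient. The only such subgroup of $D_m$ is the group of rotations, so $\pi(t)$ is a reflection. Choose $y \in \Lambda_r$ such that $z = \pi(y)$ has order $m$. Applying $\pi$ to the relation $t(vy)t^{-1} = uy$ gives $z^{-v} = z^u$, so $m$ divides $u+v$.
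\end{proof}

\propInv*

\begin{proof}
Write $r = u/v$ and $q = u'/v'$ in lowest terms. An integer, possibly zero, is determined up to sign by its positive divisors, so Lemma~\ref{Lem::TwoQuotients} gives
\[
(u+v)^2 = (u'+v')^2 \qquad \text{and} \qquad (u-v)^2 = (u'-v')^2.
\]
Adding and subtracting, we get $u^2+v^2 = u'^2+v'^2$ and $uv = u'v'$. The ratio of these equations is $r + r^{-1} = q + q^{-1}$, that is, $(q-r)(q-r^{-1}) = 0$.
\end{proof}

\section{Solvable Baumslag--Solitar Groups}\label{Sec::BS}
We first dispose of the free abelian groups $\Z^d$. If $\Delta$ is finitely generated and residually finite with $\hD \cong \pZ^d$, then $\Delta$ is torsion-free abelian, hence free abelian. Its rank is the largest $j$ for which $(\Z/2)^j$ is a quotient, namely $d$. So $\Z^d$ is profinitely rigid.

\thmRational*

\begin{proof}
As $\Gamma_1 = \Z^2$, we may assume $r \neq 1$. Let $\Delta$ be a finitely generated residually finite group with $\hD \cong \hG_r$. Using Lemma~\ref{Lem::Completion}, identify $\hD$ with $R \rtimes \pZ$. Then $N = \Delta \cap R$ is a torsion-free abelian normal subgroup of $\Delta$.

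\medskip
\textbf{Step I.} \textit{We have $N \neq 1$ and $\Delta = N \rtimes \langle s \rangle$ with $\langle s \rangle$ infinite cyclic.}

The quotient $\Delta/N$ is a finitely generated subgroup of $\pZ$, so it is free abelian. Its rank is at most one: otherwise $\Delta$, and hence $\Gamma_r$, would map onto $(\Z/m)^2$ for every $m$, and Lemma~\ref{Lem::TwoQuotients}(1) would give $r = 1$. Moreover, $\Delta$ is non-abelian, being dense in the non-abelian group $\hG_r$. Hence neither $N$ nor $\Delta/N$ is trivial. Thus $\Delta/N \cong \Z$, and we let $s$ be any lift of a generator.

\medskip
\textbf{Step II.} \textit{We have $\Delta \cong \Gamma_q$ for some $q \in \Q^\times$.}

A homomorphism from $\Delta$ to a finite group extends continuously to $\hD$. The extension maps the procyclic group $R$ onto a cyclic group, so the image of $N \leq R$ is cyclic too. Lemma~\ref{Lem::Recognition} now applies.

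\medskip
\textbf{Conclusion.} The groups $\Gamma_q \cong \Delta$ and $\Gamma_r$ have the same finite quotients, so $\Delta \cong \Gamma_r$ by Proposition~\ref{Prop::Invariants}.
\end{proof}

\thmBS*

\begin{proof}
For $n = 0$ the group is $\Z$, which was treated above. For $n \neq 0$, the assignment $a \mapsto 1 \in \Lambda_n$, $t \mapsto t$ defines an epimorphism $\BS(1,n) \to \Gamma_n$. It is injective, because every element of $\BS(1,n)$ can be written as $t^{-i}a^jt^k$ with $i,k \geq 0$, and such an element has trivial image only when $j = 0$ and $i = k$. The result is therefore the case $r = n$ of Theorem~\ref{Thm::Rational}.
\end{proof}

\end{document}
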